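\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\code}{\mathcal C}
\newcommand{\h}{\tfrac12}
\newcommand{\q}{\tfrac14}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On Counting the Three-Dimensional Space Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, entirely by hand, that there are 219 types of
three-dimensional space group and 230 oriented types. In 145 of the types
there is a canonical normal subgroup, the ``core'', for which there are only
15 possibilities. A single rule counts the groups over 14 of these cores, and
a dihedral group of order 8 accounts for the last. The other 74 types have
diagonal point groups and are read off from binary words of length three.
The proof supplies generators for every group and identifies the 11
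mirror-image pairs.
\end{abstract}

\section{Introduction}

The classification of space groups, found by Fedorov, Schoenflies and Barlow
in the 1890's and tabulated in \cite{IT}, is the following statement.

\medskip\noindent
{\bf Theorem.} {\em Up to affine conjugacy, or equivalently up to isomorphism,
there are 219 three-dimensional space groups, of which 184 are reducible and
35 are irreducible. Exactly 11 of these classes split in two under
orientation-preserving affine conjugacy, so that there are 230 oriented classes.}
\medskip

The usual proof lists the 73 ways in which a finite group can act on a lattice,
solves a system of congruences for each, and then decides which solutions are
equivalent \cite{Za,Bu,Sch80,Hi}. Mermin and his collaborators \cite{RMRW,Me}
gave an economical version in Fourier space, which still treats the point
groups and their lattices in turn. Conway, Delgado Friedrichs, Huson and
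Thurston \cite{CDHT} instead listed fibrations over the 17 plane groups, using
a computer to tell the resulting groups apart. Malech, Mecchia and Seppi
\cite{MMS} have since decided by hand which fibrations give the same group, in
the orientable case.

Our starting point is the treatment of the irreducible groups in \cite{CDHT},
which traps each of them between a canonical subgroup and its normalizer.
We use a different canonical subgroup, the {\em core}. It exists for 52 of the
73 lattice actions, and its normalizer is so simple that the groups over it are
counted by the orders of subgroups of $(\Z/2)^3$. No further search for
equivalences is needed. We use no list of Bravais lattices, arithmetic classes
or plane groups. Apart from elementary algebra, we assume only Bieberbach's
theorems and the list of finite rotation groups, both stated in Appendix~I.

Several other ingredients are old. Schoenflies already built space groups by
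adjoining operations to smaller ones, and their normalizers are tabulated in
\cite[Part~15]{IT}, although we compute the ones we need. Our counting rule is
an easy case of the cohomological description of space groups \cite{Hi};
Fisher and Rabson \cite{FR} also shorten such calculations by passing to a
normal subgroup of the point group. The directed graphs in
Section~\ref{mirrors} are Schwarzenberger's device \cite{Sch76}. What we add is
the choice of cores and the uniform count over them.

\section{Three Kinds of Space Group}

\subsection{Lattices, Point Groups and Lifts}

By Appendix~I we may take a {\em space group} to be a group $G$ of affine maps
of $\R^3$ whose translations form a lattice $L$ of rank 3 and whose linear
parts form a finite {\em point group} $P$. Its {\em type} is its affine
conjugacy class. A {\em lift} of $p\in P$ is an element $x\mapsto px+v$ of $G$;
the lifts of $p$ form a coset of $L$. We shall use two remarks throughout.

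\begin{itemize}
\item Conjugating by the translation $t$, or ``moving the origin'', replaces
$v$ by $v+(1-p)t$. So $t$ normalizes $G$ exactly when $(1-p)t\in L$ for all $p$
in a generating set of $P$.
\item Suppose that $P$ preserves $L$, and choose affine maps whose linear parts
are the generators in a presentation of $P$. Together with $L$ they generate a
group with lattice $L$ exactly when they satisfy the defining relations
modulo $L$.
\end{itemize}

The rotation group $P^+=\{(\det p)p : p\in P\}$ also preserves $L$. Using the
list in Appendix~I, we call $G$
\[
\begin{array}{lll}
\mbox{\em diagonal} & \mbox{if $P^+$ is} & C_1,\ C_2 \mbox{ or } D_2,\\
\mbox{\em axial} & \mbox{if $P^+$ is} & C_n \mbox{ or } D_n \mbox{ with } n=3,4,6,\\
\mbox{\em irreducible} & \mbox{if $P^+$ is} & \mbox{tetrahedral or octahedral.}
\end{array}
\]
In the first two cases $P$ preserves a line, so $G$ is {\em reducible}; in the
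third it does not. Since $P$ has index at most 2 in $\pm P=\pm P^+$, it
contains all the elements of order 3 in $P^+$, and it contains $p$ or $-p$ for
every $p\in P^+$.

\subsection{Lattices with an Axis}\label{axis}

Write $\R^3=\C\times\R$, and suppose that $L$ is preserved by
\[
\rho(u,z)=(\zeta u,z),\qquad \zeta=e^{2\pi i/n},\quad n=2,3\mbox{ or }4 .
\]
Then $\Lambda=L\cap\C$ contains $(1-\rho)L$, so it is a plane lattice, and we
can scale $z$ so that the heights of the vectors of $L$ are the integers. For
$n=3,4$ the ring $\Z[\zeta]$ is Euclidean, so a complex rescaling of $u$ makes
$\Lambda=\Z[\zeta]$. For $n=2$ we make $\Lambda=\Z[i]$ by a real linear change.

Now $L=\Lambda+\Z(u_0,1)$ with $(1-\zeta)u_0\in\Lambda$. Put
\[
w=\frac1{1-\zeta},\qquad m=2,3,2\quad\mbox{for}\quad n=2,3,4 .
\]
For $n=3,4$ the group $w\Lambda/\Lambda$ is cyclic of order $m$, generated by
$w$, and we are free to replace $u$ by $-u$. For $n=2$ its three nonzero
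elements are permuted transitively by $GL_2(\Z)$. So there are just two
lattices:
\[
\mbox{the {\em primitive} one, } \Lambda+\Z(0,1),\qquad
\mbox{and the {\em centered} one, } \Lambda+\Z(w,1).
\]
They meet the axis in $\Z$ and $m\Z$ respectively. They are inequivalent, since
only the first is the sum of its intersections with the plane and the axis.

\section{Counting the Groups over a Core}

\subsection{The Core}

Let $G$ be axial or irreducible. If $P$ has elements of order 3, let $Q$ be the
subgroup they generate, which is cyclic of order 3 or tetrahedral. Otherwise
$P^+$ is $C_4$ or $D_4$, and has a unique cyclic subgroup $\gen\rho$ of
order 4. We then let $Q=\gen\rho$ if $\rho\in P$, and $Q=\gen{-\rho}$ if not.

The {\em core} $K$ of $G$ consists of all the lifts of elements of $Q$. It is
normal in $G$ and has the same lattice $L$, and any affine conjugacy between
space groups takes core to core.

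Let $N(K)$ be the affine normalizer of $K$. Taking linear parts gives an exact
sequence
\[
0\longrightarrow A\longrightarrow N(K)/K\longrightarrow E\longrightarrow 1,
\]
in which
\[
A=\{t\in\R^3:(1-p)t\in L\mbox{ for all }p\in Q\}/L
\]
and $E$ is the group of linear parts of $N(K)$, modulo $Q$. We shall find that
$E$ is always an elementary abelian group of order at most 8.

A group between $K$ and $N(K)$ has lattice $L$ exactly when its image $S$ in
$N(K)/K$ meets $A$ trivially. Since $E$ is a 2-group, its core is then $K$, with
one exception: when $Q=\gen{-\rho}$ we must require that its point group omit
$\rho$, or equivalently omit $-1$. With this proviso,
\begin{quote}
{\em the types with core $K$ correspond one-to-one to the conjugacy classes of
subgroups $S$ of $N(K)/K$ that meet $A$ trivially.}
\end{quote}

\subsection{The Counting Rule}\label{rule}

We say that a core is {\em split} if
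\begin{enumerate}
\item $E$ is an elementary abelian 2-group and $N(K)/K=A\rtimes E$, and
\item $A$ is a direct product of finite cyclic groups and at most one circle,
on each of which every element of $E$ acts as $+1$ or $-1$.
\end{enumerate}
For a subgroup $F$ of $E$, write $F^+$ for the subgroup of $F$ that acts
trivially on the circle, and put $F^+=1$ if there is no circle. Let $d$ be the
number of cyclic factors of even order in $A$.

\begin{quote}
{\bf The counting rule.} {\em For a split core, the subgroups $S$ that meet $A$
trivially and have image $F$ in $E$ fall into exactly
\[
|F|^d\,|F^+|
\]
conjugacy classes. Each class is a single orbit under conjugation by $A$.}
\end{quote}
The short proof, which also writes down the subgroups, is in Appendix~II.

We shall be summing this number over the subgroups $F$ of $E$. Whenever there is
a circle, $E^+$ will have index 2 in $E$. The sums we need are
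\begin{equation}\label{sums}
\begin{array}{c|cccc}
 & \sum 1 & \sum|F| & \sum|F^+| & \sum|F||F^+|\\ \hline
|E|=2 & & & & 3\\
|E|=4 & 5 & 11 & 7 & 17\\
|E|=8 & & & 31 &
\end{array}
\end{equation}
Indeed, for $|E|=2$ the pairs $(|F|,|F^+|)$ are $(1,1),(2,1)$, and for $|E|=4$
they are $(1,1)$, $(2,2)$, $(2,1)$, $(2,1)$, $(4,2)$. For $|E|=8$, each of the
five subgroups $U$ of $E^+$ equals $F^+$ for $F=U$ and for $4/|U|$ larger
groups $F$, so the sum is $\sum_U(|U|+4)=11+20=31$.

\section{The 110 Axial Groups}

We use the coordinates of Section~\ref{axis}, with $n=3$ or $4$, and the three
commuting involutions
\[
\eta(u,z)=(-u,z),\qquad \mu(u,z)=(\bar u,z),\qquad \nu(u,z)=(u,-z).
\]
The linear part of a conjugacy between axial cores normalizes $Q$. So it
preserves the plane and the axis, and is complex linear or antilinear on the
plane. It also preserves $\Lambda$ and the set of heights. It therefore lies in
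the group $M$ of maps
\[
(u,z)\mapsto(\lambda u,\pm z)\quad\mbox{or}\quad(\lambda\bar u,\pm z),
\qquad\lambda\mbox{ a unit of }\Z[\zeta].
\]
The quotient $M/Q$ is elementary abelian, with basis $\eta,\mu,\nu$ when $n=3$
and $\mu,\nu$ when $n=4$.

These three maps preserve the primitive lattice. Since $\bar w=1-w$, each of
them interchanges $\Lambda+\Z(w,1)$ with $\Lambda+\Z(-w,1)$. So they preserve
the centered lattice when $n=4$, while for $n=3$ just their even products do so.

\subsection{The 8 Screw Cores}

Let $Q=\gen\rho$. By moving the origin we can write any lift of $\rho$ as
\[
g_s(u,z)=(\zeta u,\,z+s).
\]
We call $s$ its {\em rise}. Changing the lift changes $s$ by an arbitrary
integer, so, given $L$, the value of $s$ modulo 1 classifies $K$ up to
translation. The only condition is that $g_s^{\,n}=(0,ns)$ lie in $L$, which
says that $ns\in\Z$ for the primitive lattice and $ns\in m\Z$ for the centered
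one. Moreover
\begin{equation}\label{conj}
\eta g_s\eta=g_s,\qquad \mu g_s\mu=g_{-s}^{-1},\qquad \nu g_s\nu=g_{-s},
\end{equation}
so that $M$ changes $s$ only in sign. This leaves exactly the eight cores in the
following table, which we label by their international symbols. We write $\Z_j$
for a cyclic group of order $j$ and $S^1$ for the circle.
\[
\begin{array}{l|clc|l|l|r}
\mbox{core} & n & \mbox{lattice} & s & A & \mbox{basis of } E & \mbox{types}\\ \hline
P3   & 3 & \mbox{primitive} & 0   & \Z_3\times S^1 & \eta,\ \mu,\ \nu & 31\\
P3_1 & 3 & \mbox{primitive} & 1/3 & \Z_3\times S^1 & \eta,\ \mu\nu & 7\\
R3   & 3 & \mbox{centered}  & 0   & S^1 & \eta\mu,\ \eta\nu & 7\\
P4   & 4 & \mbox{primitive} & 0   & \Z_2\times S^1 & \mu,\ \nu & 17\\
P4_1 & 4 & \mbox{primitive} & 1/4 & \Z_2\times S^1 & \mu\nu & 3\\
P4_2 & 4 & \mbox{primitive} & 1/2 & \Z_2\times S^1 & \mu,\ \nu & 17\\
I4   & 4 & \mbox{centered}  & 0   & S^1 & \mu,\ \nu & 7\\
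I4_1 & 4 & \mbox{centered}  & 1/2 & S^1 & \mu\nu,\ \iota & 7
\end{array}
\]
We now justify the last three columns.

A translation $(u,z)$ normalizes $K$ exactly when $(1-\zeta)u\in\Lambda$, that
is, when $u\in\Lambda+\Z w$. For the primitive lattice this gives
$A=\Z_m\times\R/\Z$. For the centered lattice $(w,0)$ is congruent to a vertical
vector, and $A=\R/m\Z$. An element of $E$ acts on the circle by the sign it
gives to $z$, and on $\Z_m$ by $\pm1$.

The group $E$ consists of the elements of $M/Q$ that preserve both $L$ and $s$
modulo 1, which gives the bases shown. By (\ref{conj}), the linear maps in the
table themselves normalize $K$; for $P4_2$ we use the fact that $g_{1/2}$ and
$g_{-1/2}$ differ by the lattice vector $(0,1)$. For $I4_1$ that vector is not
in $L$, and in place of $\nu$ we take
\[
\iota(u,z)=(\h-u,\,-z),
\]
whose linear part is $-1=\rho^2\nu$. It commutes with $\mu\nu$, and it
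normalizes $K$ because
\[
\iota g_{1/2}\iota\,(u,z)=(iu+\bar w,\ z-\h)\qquad\mbox{and}\qquad(\bar w,-1)\in L .
\]

In every row, then, a basis of $E$ is represented by commuting involutions in
$N(K)$. So all eight cores are split, and the last column comes from
(\ref{sums}).

\medskip\noindent
{\bf Example: the core $P3_1$.} The rule gives 7 types. Following Appendix~II,
we obtain them by adjoining to $K$ nothing (one group), one of the maps
$(\pm\bar u,-z)$ (two groups), one of $(-u,z)$ and $(-u,z+\h)$ (two groups), or
one of these last two together with $(\bar u,-z)$ (two groups).

\subsection{The 2 Remaining Axial Cores}

Now let $n=4$ and $Q=\gen{-\rho}$. The map $1+\rho$ has determinant 4. So a lift
of $-\rho$ has a fixed point, we may take $K=L\rtimes Q$, and
$A=(1+\rho)^{-1}L/L$ has order 4. There is one core for each lattice.

For the primitive lattice (the core $P\bar4$), $A=\Z_2\times\Z_2$ is generated
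by $(w,0)$ and $(0,\h)$, both fixed by $M$ modulo $L$. For the centered lattice
(the core $I\bar4$), the vector $(0,\h)$ has order 4 modulo $L$, so $A=\Z_4$.
Both cores are normalized by $\mu$ and $\nu$, and hence are split.

Since $\nu\equiv-1$ modulo $Q$, the permitted subgroups $F$ are $1$, $\gen\mu$
and $\gen{\mu\nu}$. The rule gives $1+4+4=9$ types over $P\bar4$ and $1+2+2=5$
over $I\bar4$.

\medskip
Summary: There are $(31+7+7)+(17+3+17+7+7)+(9+5)=110$ axial types.

\section{The 74 Diagonal Groups}

\subsection{Glide Vectors}

Suppose that $\R^3=V_0\oplus V_1\oplus\dots\oplus V_k$, with projections
$\pi_i$, where only $V_0$ may be zero, and that $P$ is generated by the sign
changes $r_i=1-2\pi_i$ for $1\le i\le k$. Every diagonal point group except
$D_2$ has this form:
\begin{itemize}
\item if $P^+=C_1$, then $P$ is $1$ or $\pm1$;
\item if $P^+=C_2=\gen\rho$, then $P$ is generated by $\rho$, by $-\rho$, or by both;
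\item if $P^+=D_2\ne P$, then $P$ is generated by the reflections in two or three
coordinate planes.
\end{itemize}

Choose a lift $g_i:x\mapsto r_ix+v_i$ of each $r_i$. Moving the origin along
$V_i$ changes $\pi_iv_i$ arbitrarily and does not affect the other lifts, so we
may suppose that $\pi_iv_i=0$ for every $i$. The relations $r_i^2=1$ and
$r_ir_j=r_jr_i$ then become the conditions
\begin{equation}\label{glide}
2v_i\in L,\qquad 2\pi_jv_i-2\pi_iv_j\in L .
\end{equation}
The {\em glide vector} $v_i$ is half the translation $g_i^2$, and so does not
depend on the origin. Multiplying $g_i$ by $t\in L$ adds $(1-\pi_i)t$ to it.
Hence
\begin{quote}
{\em given $P$ and $L$, the groups are classified up to translation by the
solutions of (\ref{glide}), each $v_i$ being taken modulo $(1-\pi_i)L$.}
\end{quote}
We call the class of $v_i$ the {\em label} of $r_i$.

\subsection{The 15 Groups with at Most One Axis}

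The point groups $1$ and $\pm1$ give one type each.

For $P^+=\gen\rho$ we use Section~\ref{axis} with $n=2$. Here the second
condition in (\ref{glide}) follows from the first. The label of $\rho$ is a rise
modulo 1, which is $0$ or $\h$ for the primitive lattice and $0$ for the
centered one. The label of $-\rho$ lies in $\h\Lambda/\Lambda$ for the primitive
lattice, where $GL_2(\Z)$ makes the three nonzero labels equivalent. For the
centered lattice it lies in $\h\Lambda/(\Lambda+\Z w)$, which has order 2.

So all that matters is whether each label is zero, and this is an affine
invariant. Adding over the two lattices, we get $2+1$ types for $\gen\rho$,
$2+2$ for $\gen{-\rho}$ and $4+2$ for $\gen{\rho,-\rho}$. This makes
$2+3+4+6=15$ in all.

\subsection{Lattices with Three Axes}

Now let $P^+=D_2$, with the coordinate axes as its axes. All eight diagonal sign
changes preserve $L$, so $t\in L$ implies $2t_ie_i\in L$. Scale the coordinates
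so that $L$ meets the $i$th axis in $\Z e_i$. Then
$\Z^3\subseteq L\subseteq\h\Z^3$, and $L$ is determined by its {\em code}
\[
\code=2L/2\Z^3\subseteq(\Z/2)^3 .
\]
This may be any subspace with no word of weight one, namely
\[
0,\qquad\gen{111},\qquad\gen{110},\ \gen{101},\ \gen{011},\qquad
\mbox{or the {\em even code} }\gen{110,011}.
\]

The axes are the only lines preserved by $P$. So the linear part of a conjugacy
between two such groups is a signed permutation matrix. The signs can be
ignored. For each sign change lies in $\pm P$; an element of $P$ conjugates $G$
to a translate of itself; and $-1$ normalizes $G$ whenever twice the translation
part of each generator lies in $L$, as it does in (\ref{glide}) and in
(\ref{three}) below. It remains to count the groups up to permutations of the
axes.

\subsection{The 50 Groups with Two or Three Reflections}\label{mirrors}

Let $P=\gen{r_1,\dots,r_k}$, where $k=2$ or $3$ and $r_i$ negates the $i$th
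coordinate. Write $v_{ij}$ ($j\ne i$) for the two remaining coordinates of
$v_i$. By (\ref{glide}) the numbers $4v_{ij}$ are integers. As $\code$ has no
word of weight one, the first condition gives the two integers belonging to
$v_i$ the same parity, and the second does the same for $4v_{ij}$ and $4v_{ji}$.
So they are all odd or all even.

If they are odd, then $\code$ contains $011$ and $101$, and so is the even code.
Then (\ref{glide}) holds, and since $(1-\pi_i)L=\h\Z^2$, there is exactly one
such group for each $k$.

If they are even, then (\ref{glide}) holds automatically. Deleting a coordinate
is injective on $\code$, so each $r_i$ independently takes one of $4/|\code|$
labels. We count these labelings up to permutations, noting that when $k=2$ only
the first two axes can be exchanged.

\begin{itemize}
\item $\code=0$. For $k=2$ we have an unordered pair of labels, possibly equal,
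chosen from four; this gives 10 types. For $k=3$, draw an arrow from $i$ to $j$
when $v_{ij}\notin\Z$. The types are the directed graphs on three unnamed
vertices, and by Burnside's lemma there are $(2^6+3\cdot2^3+2\cdot2^2)/6=16$.
\item $\code=\gen{111}$. Each label is zero or not, and only the number of
nonzero ones matters. This gives 3 types for $k=2$ and 4 for $k=3$.
\item $\code$ is generated by a word of weight two. Again each label is zero or
not. For $k=2$ the code $\gen{110}$ gives 3 types, and the interchangeable codes
$\gen{101}$ and $\gen{011}$ together give 4. For $k=3$ we may take
$\code=\gen{110}$, which gives $3\cdot2=6$.
\item $\code$ is the even code. There is just one labeling.
\end{itemize}

Including the odd case, we have $10+3+7+1+1=22$ types for $k=2$ and
$16+4+6+1+1=28$ for $k=3$.

\subsection{The 9 Groups with Point Group $D_2$}\label{d2}

Choose lifts $g_1,g_2,g_3$ of the half-turns about the three axes so that
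$g_1g_2g_3=1$, and let $s_i$ be the rise of $g_i$ along its own axis. We can
move the origin to fix the constant in the $x$-coordinate of $g_2$ and those in
the $y$- and $z$-coordinates of $g_1$, and so arrange that
\begin{equation}\label{three}
\begin{array}{l}
g_1(x,y,z)=(x+s_1,\ -y+s_2,\ -z),\\
g_2(x,y,z)=(-x,\ y+s_2,\ -z+s_3),\\
g_3(x,y,z)=(-x+s_1,\ -y,\ z+s_3).
\end{array}
\end{equation}
The remaining relations say that $g_i^2=2s_ie_i\in L$, that is,
$s\in\h\Z^3$. The group depends only on $L$ and the binary word $b=2s\bmod 2$.

Multiplying $g_1$ and $g_2$ by $t$ and $t'$ in $L$ adds $(t_1,t_2',t_3'-t_3)$ to
$s$. So the groups with a given code are classified up to translation by $b$
modulo
\[
\code'=\{(a_1,\ a_2',\ a_3+a_3') : a,a'\in\code\}.
\]
Permuting the axes just permutes the entries of $b$, since the relation
$g_1g_2g_3=1$ can be shifted cyclically, and can be reversed by inverting all
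three lifts. We obtain 9 types:
\[
\begin{array}{l|l|l}
\code & \code' & \mbox{representatives } b\\ \hline
0 & 0 & 000,\ 100,\ 110,\ 111\\
\gen{110} & \gen{100,010} & 000,\ 001\\
\gen{111} & \mbox{even words} & 000,\ 111\\
\mbox{even code} & \mbox{all words} & 000
\end{array}
\]

\medskip
Summary: There are $15+22+28+9=74$ diagonal types, and hence $74+110=184$
reducible types.

\section{The 35 Irreducible Groups}

\subsection{The 5 Cores}

Here $Q$ is tetrahedral. Let $H$ be the normal subgroup of $K$ consisting of the
lifts of $D_2\subset Q$, and give it the coordinates of Section~\ref{d2}. The
elements of order 3 in $Q$ permute the axes cyclically and preserve $L$, so they
are signed permutation matrices of determinant 1. Thus $Q=D_2\gen c$, where
$c(x,y,z)=(z,x,y)$.

Since $K$ normalizes $H$, the map $c$ preserves $\code$ and the class of $b$.
Exactly five of the nine types satisfy this. They have
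$s=(\epsilon,\epsilon,\epsilon)$, with $\epsilon=0$ or $\h$ for the codes $0$
and $\gen{111}$, and $\epsilon=0$ for the even code. In each case $c$ permutes
the maps (\ref{three}) cyclically, so that $H\gen c$ is a core.

There are no others. Let $B$ be the group of translations normalizing $H$. A
lift of $c$ in $K$ differs from $c$ by an element of $B$. For $t\in B$ we have
$4t=\sum_{p\in D_2}(1-p)t\in L$, so $B/L$ is a finite 2-group. Therefore $K/H$
and $H\gen c/H$ are both Sylow 3-subgroups of $BH\gen c/H$, and are conjugate.

\subsection{Their Normalizers}

Suppose that the translation $t$ normalizes $K$. Then $L$ contains
$(0,2t_2,2t_3)$, $(2t_1,0,2t_3)$ and $(1-c)t$.

If $\code$ is $0$ or $\gen{111}$, the first two conditions force $t\in\h\Z^3$.
The coordinates of $(1-c)t$ sum to zero, so its word has even weight and must be
$000$. Thus $A$ is generated by $(\h,\h,\h)$, which does normalize $K$, and it
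is $\Z_2$ or trivial respectively.

If $\code$ is the even code, the first two conditions force
$t\in\h\Z^3+\Z(\q,\q,\q)$. Modulo $L$ this group is cyclic of order 4, generated
by $(\q,\q,\q)$, which normalizes $K$. So $A=\Z_4$.

The linear parts of $N(K)$ lie among the 48 signed permutation matrices, so
$|E|\le4$. Equality holds, because $K$ is normalized both by $-1$ and by the
half-turn
\[
\tau(x,y,z)=(\tfrac\epsilon2-y,\ \tfrac\epsilon2-x,\ \tfrac\epsilon2-z).
\]
To see this for $\tau$, observe that $K$ is generated by $L$, $c$ and $g_3$,
that $\tau c\tau=c^{-1}$, and that
\[
\tau g_3\tau\,(x,y,z)=(-x+\epsilon,\ -y,\ z-\epsilon)
\]
agrees with $g_3$ modulo $\Z^3$.

The square of the product $(-1)\tau$ is the translation
$-(\epsilon,\epsilon,\epsilon)$. If this is in $L$, then the involutions $-1$
and $\tau$ commute modulo $K$, the core is split, and (\ref{sums}) applies.

That leaves $\code=0$, $\epsilon=\h$. Here $N(K)/K$ has order 8, and the product
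of the two involutions has order 4, so the group is dihedral with center $A$.
Its subgroups meeting the center trivially are, up to conjugacy, $1$, $\gen{-1}$
and $\gen\tau$. So we have:
\[
\begin{array}{l|lc|l|r}
\mbox{core} & \code & \epsilon & A & \mbox{types}\\ \hline
P23   & 0 & 0 & \Z_2 & 11\\
F23   & \mbox{even code} & 0 & \Z_4 & 11\\
I23   & \gen{111} & 0 & 0 & 5\\
I2_13 & \gen{111} & 1/2 & 0 & 5\\
P2_13 & 0 & 1/2 & \Z_2 & 3
\end{array}
\]

\medskip
Summary: There are 35 irreducible types, and so $184+35=219$ types in all.

\section{The 11 Mirror-Image Pairs}

The type of $G$ splits into two oriented types exactly when its affine
normalizer $N(G)$ preserves orientation. This never happens for a diagonal
group, since $-1$ normalizes each of our normal forms.

If $G$ has core $K$, then $N(G)\subseteq N(K)$, and $N(G)/K$ is the normalizer of
$S=G/K$ in $N(K)/K$. For a split core, every conjugate of $S$ is already a
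conjugate under $A$, so $N(G)$ has the same linear parts as $N(K)$. Our lists of
generators show that these all preserve orientation just for the cores $P3_1$
and $P4_1$, which carry 7 and 3 types.

Over the core $P2_13$, the subgroups $1$ and $\gen{-1}$ are normalized by $-1$.
The normalizer of $\gen\tau$ in the dihedral group is $A\times\gen\tau$, which
preserves orientation.

Thus exactly $7+3+1=11$ types split, and there are $219+11=230$ oriented types.
This completes the proof of the theorem. \hfill$\square$

\section*{Appendix I: The Facts We Assume}

A three-dimensional space group is usually defined as a discrete group of
isometries of Euclidean 3-space with compact quotient. Bieberbach's theorems
(see \cite{Th}) say that its translations form a lattice of rank 3 and of finite
index, and that two such groups are isomorphic if and only if they are affinely
conjugate. Conversely, a group of affine maps with a translation lattice of rank
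3 and a finite point group preserves an inner product, obtained by averaging,
and is discrete with compact quotient. So the two definitions give the same
types and the same oriented types.

A finite group of rotations of 3-space is conjugate to a cyclic group $C_n$, a
dihedral group $D_n$ of order $2n$, or the tetrahedral, octahedral or
icosahedral group \cite[Appendix~A]{We}. A rotation through $\theta$ that
preserves a lattice has integer trace $1+2\cos\theta$, so its order is 1, 2, 3,
4 or 6. This restricts $n$ and excludes the icosahedral group.

\section*{Appendix II: Proof of the Counting Rule}

Write $A$ additively. The subgroups of $A\rtimes E$ that meet $A$ trivially and
have image $F$ are the sets $\{a(f)f:f\in F\}$, where $a:F\to A$ satisfies
\[
a(ff')=a(f)+f\,a(f').
\]
Conjugation by $x\in A$ adds $(1-f)x$ to $a(f)$. Since $E$ is abelian,
conjugation by $e\in E$ replaces $a(f)$ by $e\,a(f)$.

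We first count the functions $a$ up to conjugation by $A$, which can be done one
factor $X$ of $A$ at a time. Let $U$ be the subgroup of $F$ that acts trivially
on $X$, and put $X_2=\{x\in X:2x=0\}$. The restriction of $a$ to $U$ is a
homomorphism into $X_2$, and is unchanged by conjugation. If $U=F$, this is all
the data.

Otherwise $F=U\times\gen{f_0}$, where $f_0$ acts as $-1$. We may then choose the
homomorphism and the value $a(f_0)$ freely, because $a(f_0)f_0$ is always an
involution and each $a(f)f$ with $f\in U$ is central in $X\rtimes F$.
Conjugation changes $a(f_0)$ by an arbitrary element of $2X$. So the number of
classes is $|\mathrm{Hom}(U,X_2)|\cdot|X/2X|$.

In both cases the count is $1$ if $X$ has odd order, $|F|$ if $X$ is cyclic of
even order, and $|U|=|F^+|$ if $X$ is the circle. The product over the factors
is $|F|^d|F^+|$.

Finally, $e\in E$ replaces each component of $a$ by itself or its negative.
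Negation fixes the homomorphism into $X_2$ and fixes $a(f_0)$ modulo $2X$. So
conjugation by $E$ makes no further identifications. \hfill$\square$

\medskip
To write down the corresponding space groups, choose for each factor a
homomorphism $U\to X_2$ and, if $U\ne F$, a representative $a(f_0)$ of $X/2X$.
Then adjoin the maps $a(f)f$ to $K$, using for each $f$ the affine map given in
the text.

\section*{Table of the Groups}

The table locates our families in the numbering of \cite{IT}, with a slash
joining the two members of a mirror-image pair. It is for reference only, and
the proof does not use it.

\begin{center}
\begin{tabular}{|l|r|l|}
\hline
Family or core & Types & International numbers\\ \hline
At most one axis & 15 & 1--15\\
Point group $D_2$ & 9 & 16--24\\
Two reflections & 22 & 25--46\\
Three reflections & 28 & 47--74\\ \hline
$P4$ & 17 & 75, 83, 85, 89, 90, 99, 100, 103, 104, 123--130\\
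$P4_1$ & 3 & 76/78, 91/95, 92/96\\
$P4_2$ & 17 & 77, 84, 86, 93, 94, 101, 102, 105, 106, 131--138\\
$I4$ & 7 & 79, 87, 97, 107, 108, 139, 140\\
$I4_1$ & 7 & 80, 88, 98, 109, 110, 141, 142\\
$P\bar4$ & 9 & 81, 111--118\\
$I\bar4$ & 5 & 82, 119--122\\
$P3$ & 31 & 143, 147, 149, 150, 156--159, 162--165, 168, 173--177, 182--194\\
$P3_1$ & 7 & 144/145, 151/153, 152/154, 169/170, 171/172, 178/179, 180/181\\
$R3$ & 7 & 146, 148, 155, 160, 161, 166, 167\\ \hline
$P23$ & 11 & 195, 200, 201, 207, 208, 215, 218, 221--224\\
$F23$ & 11 & 196, 202, 203, 209, 210, 216, 219, 225--228\\
$I23$ & 5 & 197, 204, 211, 217, 229\\
$I2_13$ & 5 & 199, 206, 214, 220, 230\\
$P2_13$ & 3 & 198, 205, 212/213\\ \hline
Total & 219 & \\ \hline
\end{tabular}
\end{center}

\end{document}
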